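\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Function fields of curves, a reciprocity law of Weil\\ and TKND or AVKF base fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tsujimura proved the relative birational Grothendieck conjecture for curves over
fields of characteristic $0$ which are both TKND and AVKF and satisfy one further condition.
We show that either of the two properties is enough by itself.
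Our theorem is semi-absolute, holds over perfect fields of every characteristic,
and requires the property of only one of the two base fields.
It applies, for example, to maximal solvable extensions of finitely generated fields of characteristic $0$
and of function fields over arbitrary constant fields.
For complete discrete valuation fields of characteristic $0$,
we show that the TKND property is also necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $K$ be the function field of a smooth proper geometrically connected curve over a perfect field $k$.
The absolute Galois groups of $K$ and $k$ fit into an exact sequence
$$
1\to \Delta_K\to G_K\to G_k\to 1,
$$
and the birational Grothendieck conjecture predicts that this sequence determines $K$
when $k$ is sufficiently arithmetic.
This was proved by Uchida \cite{Uc} for finite fields, by Pop \cite{Po} for number fields,
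and by Mochizuki \cite{Mo1} for sub-$p$-adic fields.
Later work replaced the arithmetic of $k$ by conditions on divisible points of semi-abelian varieties;
see Mochizuki \cite[Theorem 1.11]{Mo2} and Hoshi \cite{Ho} for Kummer-faithful fields.
The following two conditions are due to Hoshi, Mochizuki and Tsujimura \cite{HMT}.

\begin{definition}
Let $k$ be a perfect field. For a field $E$, put $E^{\times\infty}:=\bigcap_{n\ge 1}(E^{\times})^n$.
Let $k_{\mathrm{div}}$ be the subfield of $\bar k$ generated by the groups $E^{\times\infty}$
for all finite extensions $E/k$.

\noindent
(1) The field $k$ is {\it TKND} if $[\bar k:k_{\mathrm{div}}]=\infty$.

\noindent
(2) The field $k$ is {\it AVKF} if $\bigcap_{n\ge1}nA(E)=0$
for all finite extensions $E/k$ and all abelian varieties $A$ over $E$.
\end{definition}

Tsujimura \cite{Ts} proved the relative birational conjecture for curves over fields of characteristic $0$
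which have both properties and satisfy an additional mild condition.
Partly for this reason, Murotani and Ozeki \cite{MO} constructed Kummer extensions having both properties,
starting from Ribet's finiteness theorem for torsion points.
Their question on torsion over maximal Kummer extensions has since been answered
by Lombardo and Szamuely \cite{LS}; see also Huryn \cite{Hu}.
Murotani and Ozeki also pointed out that the combined condition ``TKND-AVKF'' is hard to understand.
Our main theorem shows that birational anabelian geometry of curves does not need the combination.

\begin{theorem}
\label{MT}
Let $k$ and $k'$ be perfect fields of the same characteristic, and let $K$ and $K'$ be the function fields
of smooth proper geometrically connected curves over $k$ and $k'$.
Assume that $k$ is TKND {\bf or} AVKF.
Let $\phi\colon G_K\to G_{K'}$ be an isomorphism of profinite groups with $\phi(\Delta_K)=\Delta_{K'}$.
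Then there is a unique isomorphism of fields $\iota\colon \bar K\to \bar K'$ such that
$$
\iota(k)=k',\qquad \iota(K)=K',\qquad \phi(\sigma)=\iota\sigma\iota^{-1}\quad(\sigma\in G_K).
$$
\end{theorem}

No arithmetic condition is imposed on $k'$.
We do not assume that $G_k$ is slim; by Asayama \cite{As}, it can be abelian even when $k$ is Kummer-faithful.
If $k=k'$ and $\phi$ lies over $G_k$, then $\iota|_{\bar k}$ centralizes $G_k$.
Thus the relative conjecture follows whenever $G_k$ has trivial centralizer in $\mathrm{Aut}(\bar k)$.
The theorem is birational, and we make no claim about fundamental groups of hyperbolic curves.

The TKND property is easy to verify, and doing so involves no finiteness theorem for torsion points.

\begin{corollary}
\label{MT:ex}
The conclusion of Theorem \ref{MT} holds for every field $k$ with $k_0\subset k\subset L$
in each of the following cases.
\begin{itemize}
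\item[{\rm (a)}] $k_0$ is finitely generated over $\mathbb{Q}$ and $L$ is its maximal solvable extension.
\item[{\rm (b)}] $k_0$ is the perfect closure of a finitely generated transcendental extension
of an arbitrary field $F$, and $L$ is the maximal solvable extension of $k_0\bar F$.
\item[{\rm (c)}] $k_0$ is a number field and $L=M(M^{1/\infty})$, where $M$ is the composite of
all extensions of $k_0$ of degree at most a given integer $d$.
\end{itemize}
\end{corollary}

Here $M^{1/\infty}$ is the set of all roots of all elements of $M$.
The fields $L$ in (a) and (b) are not AVKF, and neither is $\mathbb{C}(t)$.
The fields in (c) with $d\le 4$ occur in \cite[Theorem 1.3]{MO}.
For complete discrete valuation fields, our hypothesis cannot be weakened.

\begin{theorem}
\label{MT:cdvf}
For a complete discrete valuation field $k$ of characteristic $0$, the following are equivalent.
\begin{itemize}
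\item[{\rm (1)}] The conclusion of Theorem \ref{MT} holds for all $K$, $k'$, $K'$ and $\phi$.
\item[{\rm (2)}] $k$ is TKND.
\item[{\rm (3)}] The residue characteristic of $k$ is positive.
\end{itemize}
\end{theorem}

In the classical method, which goes back to Uchida,
one finds the principal divisors by Kummer theory on Jacobians
and then evaluates functions by Kummer theory on $\mathbb{G}_m$.
This uses both conditions.
We show instead that $\phi$ preserves pencils of divisors.
In the AVKF case, we use the fact that a pencil becomes a complete linear system on a suitable cyclic cover.
In the TKND case, Kummer theory need not detect principal divisors.
Here we transport the deck transformations of a pencil through $\phi$.
The resulting permutations of points satisfy Weil's reciprocity law modulo $k_{\mathrm{div}}^{\times}$,
and we prove that this forces them to be algebraic (Proposition \ref{rigid}).

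Two other ingredients are borrowed.
Valuations are detected by a theorem of Koenigsmann \cite{Ko}.
The passage from pencils to fields through the fundamental theorem of projective geometry
follows Bogomolov and Tschinkel \cite{BT}.
The AVKF case is also close in spirit to the reconstruction of a curve from its abstract Jacobian,
conjectured in \cite{BKT} and proved by Zilber \cite{Zi} using model theory, although we do not use that result.

\vspace{5mm}
\noindent
{\bf Notation:}
The letter $p$ denotes the characteristic exponent of $k$, so that $p=1$ in characteristic $0$.
We fix algebraic closures $\bar k\subset\bar K$, write $K^s$ for the separable closure of $K$ in $\bar K$,
and let $G_K$ act on $\bar K$.
For an open subgroup $U$ of $\Delta_K$, we put $K_U:=(K^s)^U$ and write $X_U$ for the
smooth proper curve over $\bar k$ with function field $K_U$.
Curves over $\bar k$ are identified with their sets of closed points.
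A {\it fibre} of a non-constant function $f$ is a divisor $f^{\ast}(a)$ with $a\in\mathbb{P}^1$.
If $f$ is a unit on the support of $E=\sum n_x x$, we put $f(E):=\prod f(x)^{n_x}$.
Objects attached to $K'$ carry a prime.
We use the following standard fact:
\begin{itemize}
\item[($\ast$)] If $N$ is a function field in one variable over a perfect field $F$, then the subfields of the
perfect closure of $N$ which are finitely generated over $F$ and have the same perfect closure as $N$
are the fields $N^{p^i}$, $i\in\mathbb{Z}$.
\end{itemize}

\section{Reconstruction of function fields}

This section is devoted to Theorem \ref{MT}.
Except in Section \ref{sec:rigid}, we keep the notation and assumptions of that theorem.
For a subgroup $U$ of $G_K$, we put $U':=\phi(U)$.

\subsection{Some remarks on valuations and Koenigsmann's theorem}

We identify a valuation with its valuation ring. We need two known results.

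\begin{theorem}
\label{val}
Let $F$ be a field.

\noindent
{\rm (1) (F.~K.~Schmidt, \cite[Theorem 4.4.1]{EP})}
If $F$ is not separably closed, then any two non-trivial henselian valuations on $F$
have a common non-trivial coarsening.

\noindent
{\rm (2) (Koenigsmann \cite{Ko}, \cite[Theorem 5.4.3]{EP})}
Let $\ell$ be a prime and $P$ an $\ell$-Sylow subgroup of $G_F$.
Suppose that $P$ is neither procyclic nor isomorphic to $\mathbb{Z}_2\rtimes\mathbb{Z}/2\mathbb{Z}$,
and that $P$ has a non-trivial closed abelian normal subgroup.
Then $F$ has a non-trivial henselian valuation of residue characteristic $\ne\ell$.
\end{theorem}

Let $\Sigma$ be the set of primes $\ell\ne p$ for which the $\ell$-Sylow subgroups of
$G_k\simeq G_{k'}$ are infinite.

\begin{lemma}
\label{nonhens}
For every finite extension $k_1/k$, there is a prime $\ell\in\Sigma$ such that $k_1$ has no
non-trivial henselian valuation of residue characteristic $\ne\ell$.
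\end{lemma}

\begin{proof}
We may enlarge $k_1$, so we assume that $\sqrt{-1}\in k_1$. Then $G_{k_1}$ is torsion-free.
Let $k_2/k_1$ be a finite extension. Let $B$ be either $\mathbb{G}_m$ or an elliptic curve over $k_2$,
which we take to be supersingular if $p>1$.
The group $B(k_2)$ is $\ell$-divisible for each prime $\ell\notin\Sigma$.
Indeed, if $\ell\ne p$ then $G_{k_2}$ has order prime to $\ell$,
and if $\ell=p$ then multiplication by $p$ is bijective on $B(\bar k)$.
Since $k$ is TKND or AVKF, it follows that $\Sigma$ is not empty.

Suppose that, for each $\ell\in\Sigma$, there is a non-trivial henselian valuation $u_{\ell}$ on $k_1$
of residue characteristic $\ne\ell$.
If some $u_{\ell}$ has residue characteristic $q\in\Sigma$, then Theorem \ref{val} (1) gives a
common non-trivial coarsening of $u_\ell$ and $u_q$, which is henselian of residue characteristic $0$.
In any case, $k_1$ has a non-trivial henselian valuation $u$ whose residue characteristic is not in $\Sigma$.

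Take $B$ as above with good reduction at $u$.
For the elliptic curve, we can use one of $y^2=x^3-x$ and $y^2+y=x^3$ if $p=1$,
and a supersingular curve over a finite field if $p>1$.
By Hensel's lemma, the kernel of reduction in $B(k_2)$ is non-trivial and is $\ell$-divisible for $\ell\in\Sigma$.
Hence this kernel lies in $\bigcap_n nB(k_2)$.
Taking $B$ elliptic, we see that $k$ is not AVKF.
For $B=\mathbb{G}_m$, the kernel is the group of principal units, which generates the field $k_2$.
Thus $k_{\mathrm{div}}=\bar k$ and $k$ is not TKND. This is a contradiction.
\end{proof}

Let $\V$ be the set of non-trivial valuations of $\bar K$ which are trivial on $\bar k$.
They have rank one, and $X_U=U\backslash\V$.
For $v\in\V$, let $D_v\subset G_K$ be its stabilizer and put $I_v:=D_v\cap\Delta_K$.
The image of $D_v$ in $G_k$ is open, and $I_v$ is an extension of
$\prod_{\ell\ne p}\mathbb{Z}_{\ell}$ by a pro-$p$ group.
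Hence, for $\ell\in\Sigma$, an $\ell$-Sylow subgroup of $D_v$ has a normal subgroup of infinite index
isomorphic to $\mathbb{Z}_\ell$, and so it satisfies the hypotheses of Theorem \ref{val} (2).
By Theorem \ref{val} (1), we have $D_v\cap D_w=1$ for $v\neq w$.
The same remarks apply to $K'$.

\begin{proposition}
\label{local}
There is a unique bijection $\V\to\V'$, $v\mapsto v'$, such that $\phi(D_v)=D_{v'}$.
It satisfies $(\sigma v)'=\phi(\sigma)v'$ for $\sigma\in G_K$.
\end{proposition}

\begin{proof}
Let $v'\in\V'$ and let $F\subset\bar K$ be the fixed field of $\phi^{-1}(D_{v'})$.
The field $k_1:=F\cap\bar k$ is finite over $k$. Choose $\ell$ as in Lemma \ref{nonhens}.
By Theorem \ref{val} (2), $F$ has a non-trivial henselian valuation of residue characteristic $\neq\ell$.
Its restriction to $k_1$ is henselian, because $k_1$ is algebraically closed in $F$, and is therefore trivial.
Its extension $v$ to $\bar K$ thus lies in $\V$, and $D_{v'}\subset\phi(D_v)$.

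By Theorem \ref{val} (2) again, $\phi(D_v)$ fixes a non-trivial valuation $u'$ of $\bar K'$.
The non-trivial group $D_{v'}$ fixes both $u'$ and $v'$.
Since $v'$ has rank one, Theorem \ref{val} (1) shows that $v'$ is a coarsening of $u'$.
It is the only coarsening of rank one, so it is fixed by $\phi(D_v)$.
Hence $\phi(D_v)=D_{v'}$, and we obtain an equivariant injection $\V'\to\V$.

To prove surjectivity, choose $U$ such that $X'_{U'}$ has positive genus,
and let $S$ be the complement of the image of $X'_{U'}$ in $X_U$.
Then $\phi$ identifies $\pi_1(X'_{U'})$ with the Galois group of the maximal separable extension of $K_U$
unramified outside $S$.
If $S\ne\emptyset$, the latter group is an inverse limit of fundamental groups of affine curves over $\bar k$,
and so has cohomological dimension $\le1$.
But $H^2(\pi_1(X'_{U'}),\mathbb{F}_\ell)\ne0$ for $\ell\ne p$. Thus $S=\emptyset$.
\end{proof}

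From now on we identify $\V$ with $\V'$. This identifies the divisors on $X_U$ with those on $X'_{U'}$.
These identifications commute with push-forward and pull-back,
since the ramification indices are the numbers $[I_v\cap U:I_v\cap U_1]$ for $U_1\subset U$.

\subsection{A criterion in terms of pencils}

We call $t\in (K')^s\setminus\bar k'$ {\it separating} if $(K')^s$ is separable over $\bar k'(t)$.
Every element of $\bar K'\setminus\bar k'$ has the form $t^{p^i}$ with $t$ separating and $i\in\mathbb{Z}$.

\begin{proposition}
\label{pencil}
The conclusion of Theorem \ref{MT} follows from the following hypothesis:
\begin{itemize}
\item[{\rm ({\bf P})}] For every separating $t$, there are an open subgroup $U\subset\Delta_K$ with $t\in K'_{U'}$
and a non-constant $h\in K_U$ such that $t$ and $h$ have the same set of fibres.
\end{itemize}
\end{proposition}

\begin{proof}
We use the fundamental theorem of projective geometry \cite[Chapter III]{Ba}.
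It says that a bijection between projective spaces of (possibly infinite) dimension $\ge2$ over two fields
which maps lines onto lines is induced by a semilinear bijection, and that the latter is unique up to a scalar.

Normalize $\ord_v\colon\bar K^{\times}\to\mathbb{Q}$ by $\ord_v(K^{\times})=\mathbb{Z}$.
Then $\ord:=(\ord_v)_v$ embeds $\bar K^{\times}/\bar k^{\times}$ in $\mathbb{Q}^{\V}$, and likewise for $K'$.
Take $t$ and $h$ as in ({\bf P}). After a M\"obius transformation of $h$, they have the same polar divisor. Then
$$
\{\ord(at+b)\mid (a,b)\in(\bar k')^2\setminus\{0\}\}=\{\ord(ah+b)\mid (a,b)\in\bar k^2\setminus\{0\}\}.
$$
Multiplying by $p^i$, we get the same equality for $t^{p^i}$ and $h^{p^i}$.
Consequently there is an injective homomorphism
$$
\lambda\colon(\bar K')^{\times}/(\bar k')^{\times}\to\bar K^{\times}/\bar k^{\times}
$$
which preserves $\ord$ and maps each projective line through $1$ onto a line.
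Being multiplicative, $\lambda$ maps every line onto a line.
Its image is therefore both a subgroup and a projective subspace.
In other words, the image is $F^{\times}/\bar k^{\times}$ for a subfield $F$ of $\bar K$ containing $\bar k$.

Let $\Lambda\colon\bar K'\to F$ be the semilinear bijection which induces $\lambda$ and fixes $1$.
For $x\neq0$, the maps $y\mapsto\Lambda(xy)$ and $y\mapsto\Lambda(x)\Lambda(y)$ induce the same projective map
and agree at $y=1$, so they are equal.
Thus $\Lambda$ is an isomorphism of fields with $\Lambda(\bar k')=\bar k$.
Since $F$ is algebraically closed and $F\ne\bar k$, we have $F=\bar K$.
For $\sigma\in G_K$, the maps $\sigma\Lambda$ and $\Lambda\phi(\sigma)$ induce the same projective map
by Proposition \ref{local}, so they are equal too.
Hence $\iota:=\Lambda^{-1}$ induces $\phi$.
It maps $k$ onto $k'$ and the perfect closure of $K$ onto that of $K'$.
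By ($\ast$), we get $\iota(K)=K'$ after composing $\iota$ with a power of the Frobenius.

For uniqueness, consider an automorphism of $\bar K$ which preserves $k$ and $K$ and centralizes $G_K$.
It normalizes each $D_v$, so it fixes each $v$ and preserves $\ord_v$.
It therefore acts trivially on $\bar K^{\times}/\bar k^{\times}$, and so it is the identity.
\end{proof}

\subsection{Proof of Theorem \ref{MT} for AVKF fields}

Assume that $k$ is AVKF. We verify ({\bf P}).

\vspace{2mm}

{\bf STEP 1.} We show that every principal divisor $E=\sum n_xx$ on $X'_{U'}$ is principal on $X_U$.
This is the usual Kummer-theoretic argument.
Choose a finite separable extension $L/K$ with $G_L\cap\Delta_K=U$, and let $k_1$ be its field of constants.
Enlarging $k_1$, we may assume that the points in the support of $E$ are $k_1$-rational.
Let $J$ be the Jacobian of $X_U$ and let $n\ge 1$.
Dividing $G_L$ by the inertia groups and by the commutators and $n$-th powers of elements of $U$,
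we obtain an extension of $G_{k_1}$ by $J(\bar k)[n]$.
The decomposition groups above a rational point $x$ give a section $s_x$ of this extension, up to conjugacy.
The class
$$
\sum n_xs_x\in H^1(G_{k_1},J(\bar k)[n])
$$
is defined since $\sum n_x=0$, and it is the Kummer class of $[E]\in J(k_1)$.
(This also holds when $p\mid n$, because $k_1$ is perfect.)
The construction is compatible with $\phi$, and the corresponding class for $K'$ is zero.
Hence $[E]\in\bigcap_n nJ(k_1)=0$.

\vspace{2mm}

{\bf STEP 2.} Let $t\in K'_{U'}$ be separating.
Choose a M\"obius transform $u'$ of $t$ whose zeros and poles on $X'_{U'}$ are simple,
and choose a prime $\ell\ne p$.
Let $w'$ be an $\ell$-th root of $u'$, and define $U_1\subset U$ by $K'_{U_1'}=K'_{U'}(w')$.
By STEP 1, there are $u\in K_U$ and $w\in K_{U_1}$ with $\dv u=\dv u'$ and $\dv w=\dv w'$.
Rescaling $u$, we may assume that $w^{\ell}=u$. Since $u$ has a simple zero, $K_{U_1}=K_U(w)$.

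Let $W$ be the space of functions on $X_{U_1}$ whose poles are bounded by those of $w$.
We claim that $W=\bar k+\bar kw$.
As $W$ is stable under $U/U_1$, it is spanned by non-zero elements $fw^j$ with $f\in K_U$ and $0\le j<\ell$.
For such an element we have
$$
\ell\ord_xf+j\ge0\quad\text{at the zeros $x$ of $u$},\qquad
\ell\ord_xf-j\ge-1\quad\text{at the poles $x$ of $u$},
$$
and $f$ is regular elsewhere. So $f$ has no pole and is constant, and then $j\le1$. This proves the claim.

Let $c\in\bar k'$. By STEP 1, $\dv(w'-c)$ is the divisor of a non-constant element of $W$.
Hence $\dv(w'-c)=\dv(w-a)$ for some $a\in\bar k$.
Pushing forward to $X_U$, we get $\dv(u'-c^{\ell})=\dv(u-a^{\ell})$.
Thus every fibre of $u'$ is a fibre of $u$. The converse holds because the fibres of $u'$ cover the curve.
Since $t$ and $u'$ have the same fibres, ({\bf P}) holds with $h=u$. \qed

\subsection{A rigidity property of Weil's reciprocity law}
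\label{sec:rigid}

Weil's reciprocity law states that $g(\dv f)=f(\dv g)$ for functions $f$ and $g$ on a smooth proper curve
whose divisors have disjoint supports. The next result is the main point of the paper.

\begin{proposition}
\label{rigid}
Let $X$ be a smooth proper connected curve over an algebraically closed field $\Omega$
of characteristic exponent $p$,
and let $\Omega_0$ be a subfield with $[\Omega:\Omega_0]=\infty$.
Let $\psi$ be a permutation of finite order of the closed points of $X$. Assume that
\begin{equation}
\label{rec}
g(\psi\dv f)\big/f(\psi^{-1}\dv g)\in\Omega_0^{\times}
\end{equation}
for all $f,g\in\Omega(X)^{\times}$ such that $\psi\dv f$ and $\dv g$ have disjoint supports.
Then $\psi$ is induced by an automorphism of $X$ over $\Omega$.
\end{proposition}

\begin{proof}
We first note that, if $\Omega_1\subset\Omega$ is finitely generated over $\Omega_0$ and $m\geq 1$,
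then there is $a\in\Omega$ such that $1,a,\dots,a^m$ are linearly independent over $\Omega_1$.
Indeed, $\Omega$ has no discrete valuation, so it is not a finitely generated transcendental extension of $\Omega_0$.
Hence $[\Omega:\Omega_1]=\infty$.
The assertion is now clear if $\Omega/\Omega_1$ is transcendental or if $\Omega_1$ is imperfect,
and otherwise it follows from the primitive element theorem.

Fix a non-constant function $g$ of degree $m$, and put $E_c:=\psi^{-1}g^{\ast}(c)$ for $c\in\mathbb{P}^1(\Omega)$.
Products over divisors are taken with multiplicities.

\vspace{2mm}

{\bf STEP 1.} Let $f$ be a non-constant function, and put
$$
B_c(T):=\prod_{x\in E_c}(T-f(x))
$$
whenever $f$ is regular on $E_c$.
We show that there is $R_f\in\Omega[T,C]$ such that $R_f(T,c)$ is a non-zero scalar multiple of $B_c(T)$
for all but finitely many $c$.

Put $n:=\deg f$ and $F_a:=f^{\ast}(a)$. If $F_a$ is disjoint from $E_{\infty}$, put
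$$
A_a(C):=\prod_{x\in F_a}(C-g(\psi x)).
$$
Fix $a_0\in\Omega$ with $F_{a_0}$ disjoint from $E_\infty$.
Let $\mathcal{C}$ be the cofinite set of $c\in\Omega$ for which $E_c$ is disjoint from $F_{a_0}$ and $F_{\infty}$.
For $c\in\mathcal{C}$, put $P_c(T):=A_{a_0}(c)B_c(T)/B_c(a_0)$, which is a non-zero polynomial.
We apply \eqref{rec} to $(f-a)/(f-a_0)$ and $(g-c)/(g-c_0)$. This gives
\begin{equation}
\label{ratio}
\frac{A_a(c)}{P_c(a)}\in\Omega_0^{\times}\cdot\frac{A_a(c_0)}{P_{c_0}(a)}
\end{equation}
for $c,c_0\in\mathcal{C}$ and $a\in\Omega$, provided that $F_a$ is disjoint from $E_c$, $E_{c_0}$ and $E_{\infty}$.

Let $S$ be a non-empty finite subset of $\mathcal{C}$.
Let $W_S$ be the space of $R\in\Omega[T,C]$ with $\deg_TR\le m$ and $\deg_CR\le n$
such that $R(T,c)\in\Omega\cdot B_c(T)$ for all $c\in S$. We claim that $W_S\neq0$.
Let $\Omega_1$ be generated over $\Omega_0$ by $S$, the coefficients of the $P_c$ for $c\in S$,
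and the finite values of $f$ on $E_{\infty}$.
Choose $a$ with $1,a,\dots,a^m$ linearly independent over $\Omega_1$.
Then $a\notin\Omega_1$ and $P_c(a)\neq0$ for $c\in S$, so \eqref{ratio} applies to all $c,c_0\in S$.
Thus there are $\beta\in\Omega^{\times}$ and $d_c\in\Omega_0^{\times}$ with
$$
\beta A_a(c)=d_cP_c(a)\qquad(c\in S).
$$
Choose an $\Omega_1$-linear map $\Omega\to\bigoplus_{i=0}^m\Omega_1T^i$ which sends $a^i$ to $T^i$ for $0\le i\le m$,
and apply it to the coefficients of $\beta A_a(C)$.
The resulting polynomial $R$ satisfies $R(T,c)=d_cP_c(T)$ for $c\in S$. This proves the claim.

Now take $S$ with $\dim W_S$ minimal, and take $R_f\in W_S\setminus\{0\}$.
By minimality, $R_f(T,c)\in\Omega\cdot B_c(T)$ for every $c\in\mathcal{C}$.
Since $R_f(T,c)$ vanishes for only finitely many $c$, this is the required polynomial.

\vspace{2mm}

{\bf STEP 2.} We show that $g\circ\psi$ agrees outside a finite set with an element of
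the perfect closure $M$ of $\Omega(X)$.
Write $\Omega(X)=\Omega(y,z)$ with $z$ non-constant, and let $X^{\circ}$ be a dense open subset
on which $(y,z)$ is regular and injective.
Choose distinct $b_0,\dots,b_m\in\Omega$ such that the functions $f_i:=y+b_iz$ are non-constant.
For all but finitely many $c$, the support of $E_c$ is
\begin{equation}
\label{graph}
\{x\in X^{\circ}\mid R_{f_i}(f_i(x),c)=0\ \text{for}\ 0\le i\le m\}.
\end{equation}
Indeed, STEP 1 shows that the support is contained in this set.
Conversely, if $x$ lies in \eqref{graph}, then for each $i$ there is $x_i\in E_c$ with $f_i(x)=f_i(x_i)$.
Two of the $m+1$ points $x_i$ coincide. The functions $y$ and $z$ then take the same values at that point and at $x$,
so $x\in E_c$.

Hence, after removing finitely many points, the graph of $g\circ\psi$ is a locally closed subset of
$X\times\mathbb{P}^1$. Its projection to $X$ is injective with cofinite image.
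So it has a unique one-dimensional component, and this component is purely inseparable over $X$.
The second projection gives the required element of $M$.

\vspace{2mm}

{\bf STEP 3.} By STEP 2, composition with $\psi$ defines an endomorphism $\psi^{\ast}$ of the $\Omega$-algebra $M$.
It has finite order, so it is an automorphism.
By ($\ast$) we have $\psi^{\ast}\Omega(X)=\Omega(X)^{p^i}$ for some $i$, and finiteness of the order gives $p^i=1$.
Thus $\psi$ agrees with an automorphism $\psi_0$ of $X$ outside a finite set $Z$. Note that $\psi Z=\psi_0Z$.

Suppose that $\psi x\ne\psi_0x$ for some $x\in Z$.
Choose $f$ with a simple zero at $x$ and with no other zero or pole in $Z$.
Then choose $g$ which is a unit on $\psi Z$ and on the support of $\psi\dv f$,
and which satisfies $g(\psi x)/g(\psi_0x)\notin\Omega_0$.
We have $\psi^{-1}\dv g=\psi_0^{-1}\dv g$.
By Weil's law for $f$ and $g\circ\psi_0$, the quotient in \eqref{rec} equals $g(\psi x)/g(\psi_0x)$.
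This contradiction shows that $\psi=\psi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{MT} for TKND fields}

Assume that $k$ is TKND. Again we verify ({\bf P}).
Let $t$ be separating and put $\Gamma:=\Gal((K')^s/\bar k'(t))$.
The intersection $\Gamma\cap\Delta_{K'}$ is open in both groups.
Choose an open subgroup $U\subset\Delta_K$ such that $U'$ is a normal subgroup of $\Gamma$,
and put $X:=X_U$ and $H:=\Gamma/U'$.
Then $t\colon X'_{U'}\to\mathbb{P}^1$ is a Galois cover with group $H$.
Through Proposition \ref{local}, the finite group $H$ acts faithfully on the set of closed points of $X$.

\vspace{2mm}

{\bf STEP 1.} We compare the tame characters on the two sides.
Let $n$ be prime to $p$. For $v\in\V$, let $\theta_v\colon I_v\cap U\to\mu_n(\bar k)$ be the Kummer character
of a uniformizer of $K_U$ at $v$.
It identifies the maximal abelian quotient of exponent $n$ of $I_v\cap U$ with $\mu_n(\bar k)$.
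Hence $\theta_{v'}\circ\phi=\rho_v\circ\theta_v$ for an isomorphism $\rho_v\colon\mu_n(\bar k)\to\mu_n(\bar k')$.
We claim that $\rho_v$ does not depend on $v$.

It is enough to compare $v$ and $w$ lying over distinct points $x,y\in X$. Write $\rho_v=\rho_w^{\,e}$.
Since the Jacobian is divisible over $\bar k$, some function on $X$ has divisor congruent to $x-y$ modulo $n$.
Let $\chi\colon U\to\mu_n(\bar k)$ be its Kummer character.
Then $\rho_v\circ\chi\circ\phi^{-1}$ is the Kummer character of a function on $X'_{U'}$
whose divisor is congruent to $x-ey$. Taking degrees, we get $e\equiv1\pmod n$, as claimed.

\vspace{2mm}

{\bf STEP 2.} We show that $H$ acts on $X$ by automorphisms of the curve.
Let $\tau\in\Gamma$, and let $\psi$ denote the permutations of $\V$ and of $X$ which it defines.
By Proposition \ref{rigid}, it suffices to prove \eqref{rec} with $\Omega_0=k_{\mathrm{div}}$.

Choose a finite separable extension $L'/K'$ with $L'\bar k'=K'_{U'}$.
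After enlarging its field of constants, we have $\tau L'=L'$.
Define the finite separable extension $L/K$ by $\phi(G_L)=G_{L'}$, and let $k_1$ be its field of constants.
Conjugation by $\tau$, transported through $\phi$, is an automorphism $\alpha$ of $G_L$.
Since $\tau$ fixes $\bar k'$, the automorphism $\alpha$ induces the identity on $G_{k_1}$.
It maps $D_v\cap G_L$ onto $D_{\psi v}\cap G_L$.
Moreover $\theta_{\psi v}\circ\alpha=\theta_v$, because the analogous equality holds for $\tau$ and
$\rho_{\psi v}=\rho_v$.
These properties persist when $k_1$ is enlarged further.

Let $f$ and $g$ be as in \eqref{rec}.
We may assume that $f,g\in L$ and that all points occurring in
$\dv f$, $\psi\dv f$ and $\psi^{-1}\dv g$ are $k_1$-rational.
For $n$ prime to $p$, let $g_n\in L^{\times}$ represent the pull-back by $\alpha$ of the class of $g$ in
$$
H^1(G_L,\mu_n)=L^{\times}/(L^{\times})^n.
$$
Restricting to inertia groups, we find that $\ord_xg_n\equiv\ord_{\psi x}g\pmod n$ for all $x\in X$. Hence
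$$
\dv g_n=\psi^{-1}\dv g+nE
$$
for a $k_1$-rational divisor $E$.
Multiplying $g_n$ by an $n$-th power, we may assume that $E$ is disjoint from $\dv f$.

Let $v$ lie over a point $x$ of the support of $\dv f$.
By Hensel's lemma, the restriction of the class of $g_n$ to $D_v\cap G_L$ is inflated from the class of $g_n(x)$
in $H^1(G_{k_1},\mu_n)$. The same holds for $g$ at $\psi v$.
Since inflation is injective, $g_n(x)$ and $g(\psi x)$ agree modulo $(k_1^{\times})^n$.
Weil's law for $f$ and $g_n$ now gives
$$
g(\psi\dv f)\equiv g_n(\dv f)=f(\psi^{-1}\dv g)\,f(E)^n\pmod{(k_1^{\times})^n}.
$$
The field $k_1$ does not depend on $n$, and it is perfect.
So the quotient in \eqref{rec} lies in $k_1^{\times\infty}\subset k_{\mathrm{div}}$, as required.

\vspace{2mm}

{\bf STEP 3.} We show that $X/H$ has genus $0$.
Let $Y\to X/H$ be a connected finite \'etale Galois cover, and embed its function field in $K^s$.
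Choose an open subgroup $U_1\subset U$ such that $K_{U_1}$ contains this field and $U_1'$ is normal in $\Gamma$.
By STEP 2 applied to $U_1$, the group $H_1:=\Gamma/U_1'$ acts faithfully on the curve $X_{U_1}$,
compatibly with the action of $H$ on $X$.
Comparing degrees, we see that $X_{U_1}\to X/H$ is Galois with group $H_1$.

The group $H_1$ is also the Galois group of $t\colon X'_{U_1'}\to\mathbb{P}^1$.
As $\mathbb{P}^1$ is simply connected, $H_1$ is generated by the stabilizers of points.
These stabilizers are the same for the two curves, so the \'etale subcover $Y\to X/H$ is trivial.
Hence $X/H\simeq\mathbb{P}^1$.

Let $h\colon X\to X/H\simeq\mathbb{P}^1$ be the quotient map.
The fibres of $h$, and also those of $t$, are the divisors $\sum_{\tau\in H}\tau x$.
This proves ({\bf P}) and completes the proof of Theorem \ref{MT}. \qed

\section{TKND fields}

In this section we prove Corollary \ref{MT:ex} and Theorem \ref{MT:cdvf}.

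\subsection{TKND property for Galois extensions}

The following is a variant of \cite[Proposition 3.3]{MO}, with no indivisibility assumption on the base field.

\begin{proposition}
\label{Galois}
Let $k_0$ be a perfect field, and let $L$ be a Galois extension of $k_0$ which contains
$(k_0)_{\mathrm{div}}$ and all roots of unity. Then $L_{\mathrm{div}}\subset L$.
If moreover $L\ne\bar k_0$, then every field between $k_0$ and $L$ is TKND.
\end{proposition}

\begin{proof}
Let $E/L$ be a finite extension. We may enlarge $E$, so we assume that it is Galois over $k_0$.
As $E$ contains all roots of unity, $E^{\times\infty}$ contains all roots of each of its elements.
Let $\beta\in E^{\times\infty}$, and choose a finite Galois extension $k_1/k_0$ with $\beta\in k_1$ and $Lk_1=E$.
The normal subgroups $\Gal(E/L)$ and $\Gal(E/k_1)$ of $\Gal(E/k_0)$ intersect trivially, so they commute.

Let $\tau\in\Gal(E/L)$ and let $\gamma$ be an $n$-th root of $\beta$.
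Each element of $\Gal(E/k_1)$ multiplies $\gamma$ and $\tau\gamma$ by the same root of unity,
so $\tau\gamma/\gamma\in k_1$.
Hence $\tau\beta/\beta\in k_1^{\times\infty}\subset L$.
It follows that $\tau\mapsto\tau\beta/\beta$ is a character of $\Gal(E/L)$, and so $\beta^{[E:L]}\in L$.
Every element of $E^{\times\infty}$ has this form, which proves the first assertion.
The second follows from the Artin--Schreier theorem, since $\sqrt{-1}\in L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MT:ex}]
In each case $L$ is Galois over $k_0$ and contains all roots of unity.
We have $(k_0)_{\mathrm{div}}=\mathbb{Q}$ in cases (a) and (c).
In case (b), a divisible element is a unit at every divisorial valuation over $F$,
so $(k_0)_{\mathrm{div}}\subset\bar F\subset L$.

It remains to check that $L$ is not algebraically closed.
The field $k_0$ in (a) and (c), and the field $k_0\bar F$ in (b), have Galois extensions
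with any given symmetric group, by Hilbert's irreducibility theorem.
On the other hand, the Galois group of $L$ over that field has no non-abelian composition factor in (a) and (b),
and has none of order greater than $d!$ in (c).
Now apply Proposition \ref{Galois} and Theorem \ref{MT}.
\end{proof}

\begin{remark}
In \cite[Example 3.6]{MO}, it is left open whether certain fields with absolute Galois group $\mathbb{Z}_\ell$ are TKND.
The computation above shows that a perfect field $k$ is not TKND if it contains all roots of unity
and $G_k$ has a central element $\tau\ne1$.
Indeed, it gives $\tau x/x\in k_{\mathrm{div}}$ for all $x\in\bar k^{\times}$.
If $\tau x\neq x$, put $a:=\tau x/x$ and $b:=\tau(1+x)/(1+x)$. Then $x=(b-1)/(a-b)\in k_{\mathrm{div}}$.
Such elements $x$ generate $\bar k$, so $k_{\mathrm{div}}=\bar k$.
\end{remark}

\subsection{Complete discrete valuation fields}

\begin{proof}[Proof of Theorem \ref{MT:cdvf}]
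The implication $(2)\Rightarrow(1)$ is Theorem \ref{MT}.

We show $(3)\Rightarrow(2)$. Let $q>0$ be the residue characteristic, let $E/k$ be a finite extension,
and let $\kappa$ be the largest perfect subfield of the residue field of $E$.
Every element of $E^{\times\infty}$ is a unit having $q^n$-th roots for all $n$,
so it is the Teichm\"uller representative of an element of $\kappa$.
Thus $\mathbb{Q}(E^{\times\infty})\subset W(\kappa)[1/q]$.
The value group of $k_{\mathrm{div}}$ is therefore generated by the value of $q$,
and $[\bar k:k_{\mathrm{div}}]=\infty$.

Finally we show $(1)\Rightarrow(3)$.
Suppose that $k=\kappa(\!(t)\!)$ with $\kappa$ of characteristic $0$, and put $K:=k(x)$ and
$$
F_1:=\mathrm{Frac}\,\kappa[[x,t]],\qquad F_2:=\mathrm{Frac}\,\kappa[x^{-1}][[t]],\qquad F_0:=\kappa(\!(x)\!)(\!(t)\!).
$$
We use the patching theorem of Harbater and Hartmann \cite[Theorems 5.9 and 7.1]{HH}.
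It says that base change is an equivalence from finite \'etale $K$-algebras to triples $(A_1,A_2,\nu)$,
where $A_i$ is a finite \'etale $F_i$-algebra and $\nu\colon A_1\otimes_{F_1}F_0\simeq A_2\otimes_{F_2}F_0$.

Let $\eta$ be the continuous substitution $t\mapsto t(1+t)$ fixing $\kappa$ and $x$. It acts on all of these fields.
The algebraic closure of $F_0$ is the union of the fields $E(\!(t^{1/n})\!)$ with $E$ finite over $\kappa(\!(x)\!)$.
We extend $\eta$ to it by fixing each $E$ and sending $t^{1/n}$ to $t^{1/n}(1+t)^{1/n}$.
This extension commutes with $G_{F_0}$ and preserves $\bar k$.
Hence twisting by $\eta$ is naturally isomorphic to the identity functor on finite \'etale $F_0$-algebras.
We may therefore define an autoequivalence $\Phi$ of the category of finite \'etale $K$-algebras
by twisting $A_1$ by $\eta$ and leaving $A_2$ unchanged.
It preserves the isomorphism class of every algebra coming from $k$.
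So it is given by an automorphism $\phi$ of $G_K$ with $\phi(\Delta_K)=\Delta_K$.

For distinct $a,b\in k$, put $A_{a,b}:=K(\sqrt{(x-a)/(x-b)})$, and let $\mathfrak{m}:=t\kappa[[t]]$.
If $a,b\in1+\mathfrak{m}$, then $A_{a,b}$ splits over $F_1$, so $\Phi(A_{a,b})\simeq A_{a,b}$.
If $a,b\in\mathfrak{m}$, then $A_{a,b}$ splits over $F_2$, so $\Phi(A_{a,b})\simeq A_{\eta a,\eta b}$.

Suppose that $\phi$ came from an automorphism of $K$ preserving $k$.
By considering branch points, we would obtain a semilinear projective transformation of $\mathbb{P}^1(k)$
which is the identity on $1+\mathfrak{m}$ and is $\eta$ on $\mathfrak{m}$.
Every element of $k\setminus\{0,1\}$ is a cross-ratio of four points of $1+\mathfrak{m}$.
So the transformation is $k$-linear, and hence it is the identity.
This contradicts $\eta t\ne t$. Therefore (1) fails.
\end{proof}

\end{document}
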